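\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The stationary Boltzmann-Fermi-Dirac equation]{On the Stationary Boltzmann-Fermi-Dirac Equation with Large Boundary Data: Existence, Gaussian Bounds, and Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary Boltzmann equation for fermions in a bounded three-dimensional domain, with incoming data of arbitrary size. The collision kernel is bounded by a multiple of $(1+|v-v_*|)^\gamma$, and no velocities are truncated. (1) For $0\leq\gamma<2$, which includes hard spheres, we construct a solution whose energy density satisfies a Morrey estimate. (2) For $0\leq\gamma<1/2$ and data with a Gaussian tail, we prove that every such solution has a Gaussian upper bound, uniformly in space. In particular, its macroscopic fields are bounded at every Knudsen number and at any distance from equilibrium. (3) In the same range, and under natural further assumptions, we obtain a Gaussian lower bound, separation from Pauli saturation, and continuity. (4) The upper bound extends to subsolutions, and in that class the restriction $\gamma<1/2$ is sharp.
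\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with $C^1$ boundary, outward normal $n$, and diameter $d$. A steady gas of fermions in $\Omega$, fed through the boundary by reservoirs, is described by
\begin{equation}\label{eq:BFD}
v\cdot\nabla_x f=Q_{FD}(f)\quad\text{in }\Omega\times\R^3,\qquad f=g\quad\text{on }\Gamma_-,
\end{equation}
where $\Gamma_\pm\coloneqq\{(x,v)\in\partial\Omega\times\R^3:\pm v\cdot n(x)>0\}$. The unknown $f(x,v)$ is an occupation number and obeys the Pauli bound $0\leq f\leq1$. The collision operator acts on the velocity variable by
\begin{equation*}
Q_{FD}(f)\coloneqq\int_{\R^3\times\Sp}B\,\big(f'f'_*(1-f)(1-f_*)-ff_*(1-f')(1-f'_*)\big)\,d\sigma dv_*.
\end{equation*}
Here $f_*$, $f'$, and $f'_*$ are the values of $f$ at $v_*$ and at
\begin{equation*}
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma.
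\end{equation*}
The kernel $B$ is a measurable function of $|v-v_*|$ and of $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$. We write $\jb{v}=(1+|v|^2)^{1/2}$ and list the assumptions on $B$ and $g$.

\smallskip
\textbf{(H1)} In the whole paper, there are $0\leq\gamma<2$ and $C_B>0$ such that
\begin{equation*}
0\leq B\leq C_B\jb{v-v_*}^\gamma.
\end{equation*}

\textbf{(H2)} In the whole paper, $g$ is measurable, $0\leq g\leq1$, and
\begin{equation*}
\Phi_g\coloneqq\int_{\Gamma_-}\jb{v}^2g\,|v\cdot n|\,dSdv<\infty.
\end{equation*}

\textbf{(H3)} For the upper bound, $g\leq G(v)\coloneqq Ae^{-a_0|v|^2}$ for some $A,a_0>0$.

\smallskip
\textbf{(H4)} For the lower bound, there are $c_0,a_1>0$ such that
\begin{equation*}
c_0e^{-a_1|v|^2}\leq g\leq1-c_0,\qquad B\geq c_0\quad\text{if }2\leq|v-v_*|\leq5.
\end{equation*}

None of the constants is assumed to be small. Since $C_B$ contains the inverse Knudsen number, the gas may be arbitrarily collisional. Assumption (H1) holds for $B=|v-v_*|^\gamma b(\cos\theta)$ with $b$ bounded, where $\gamma=0$ corresponds to Maxwell molecules and $\gamma=1$ to hard spheres. The model example of boundary data is
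\begin{equation*}
g(x,v)=\Big(1+\exp\frac{|v-u(x)|^2/2-\mu(x)}{T(x)}\Big)^{-1},
\end{equation*}
with arbitrary bounded measurable $u$, $\mu$, and $\ln T$. It meets all the conditions on $g$ above. Table \ref{table:1} shows where each assumption is used.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|}
\hline
Result & Range of $\gamma$ & Assumptions\\ \hline
Existence & $0\leq\gamma<2$ & (H1), (H2)\\ \hline
Gaussian upper bound & $0\leq\gamma<1/2$ & (H1)--(H3)\\ \hline
Gaussian lower bound & $0\leq\gamma<1/2$ & (H1)--(H4)\\ \hline
Continuity & $0\leq\gamma<1/2$ & (H1)--(H3), $\Omega$ convex, $g$ continuous\\ \hline
\end{tabular}
\caption{The results and their assumptions.}
\label{table:1}
\end{table}

The Pauli bound does not control the density $\int f\,dv$, because the gas may occupy larger and larger balls of velocities as $x$ approaches a point. Our main question is whether a steady state far from equilibrium can have such a singularity.

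\subsection{History}
The theory of the stationary classical Boltzmann equation has two branches. Near a Maxwellian, solutions in bounded domains were constructed by Guiraud \cite{Gui72} and by Esposito-Guo-Kim-Marra \cite{EGKM13}, and their regularity was studied by Chen-Kim \cite{CK22}. These solutions have pointwise bounds, but the boundary data must be close to an equilibrium. For large data, Arkeryd-Cercignani-Illner \cite{ACI91} and Arkeryd-Nouri \cite{AN00} obtained measure solutions and $L^1$ solutions in a slab. Arkeryd-Nouri \cite{AN02} treated given incoming data in several dimensions, after removing the collisions that involve small velocities. Their compactness method does not give bounded macroscopic fields. To our knowledge, it has remained open whether a stationary Boltzmann equation with an untruncated kernel, classical or quantum, has solutions with bounded macroscopic fields for general large data in three dimensions.

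For fermions, most of the literature concerns the Cauchy problem. Dolbeault \cite{Dol94} proved well-posedness for integrable kernels, Lions \cite{Lio94} and Lu \cite{Lu06,Lu08} developed the theory of weak solutions, and Allemand \cite{All09} considered general domains. For the stationary problem, Bae-Yun \cite{BY19} solved the quantum BGK model in an interval. We have not found a large-data existence result for \eqref{eq:BFD}.

We next recall what is known about pointwise upper bounds. In the spatially homogeneous case, polynomial bounds go back to Carleman \cite{Car57} and Arkeryd \cite{Ark83}, and Gaussian bounds to Gamba-Panferov-Villani \cite{GPV09}. An-Park \cite{AP25} proved both for fermions. In the homogeneous setting the conservation laws bound the density and the energy. For inhomogeneous solutions, bounds of this type usually enter as hypotheses; see Golding-Henderson-Silvestre \cite{GHS26} for recent continuation criteria. Two recent unconditional results concern time-dependent problems. Zhu \cite{Zhu26} proved pointwise bounds for hard spheres in one space dimension, and Golding-Henderson \cite{GH26} used a barrier argument to construct global smooth solutions of the inhomogeneous Landau-Fermi-Dirac equation.

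\subsection{Main results}
For a function $h\geq0$ of the velocity, we set
\begin{equation*}
m_k(h)\coloneqq\int_{\R^3}\jb{v}^kh\,dv,\qquad Q^+(h)(v)\coloneqq\int_{\R^3\times\Sp}\jb{v-v_*}^\gamma h'h'_*\,d\sigma dv_*.
\end{equation*}
For $f=f(x,v)$, we write $m_k(x)=m_k(f(x,\cdot))$ and define the Morrey norm of the energy density,
\begin{equation*}
[f]\coloneqq\sup_{x_0\in\R^3,\ r>0}\ \frac1r\int_{\Omega\cap\cB_r(x_0)}m_2(x)\,dx.
\end{equation*}
For $x\in\Omega$ and $v\neq0$, let $t_b(x,v)\leq d/|v|$ be the first time at which $x-tv$ leaves $\Omega$. We put
\begin{equation*}
x_b\coloneqq x-t_bv,\qquad \cS h(x,v)\coloneqq\int_0^{t_b(x,v)}h(x-sv,v)\,ds.
\end{equation*}

A measurable function $f$ on $\Omega\times\R^3$ is called an \emph{admissible solution} of \eqref{eq:BFD} if the following three conditions hold:
\begin{enumerate}
\item $0\leq f\leq1$;
\item $[f]<\infty$;
\item $f(x,v)=g(x_b,v)+\cS Q_{FD}(f)(x,v)$ for a.e. $(x,v)$.
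\end{enumerate}
By \eqref{eq:Qbound} below, (1) and (2) give $Q_{FD}(f)\in L^1(\Omega\times\cB_R)$ for every $R$, so (3) makes sense. Condition (2) is a consequence of the balance of momentum; see Lemma \ref{lem:Morrey}.

\begin{theorem}[Existence]\label{thm:existence}
Let $0\leq\gamma<2$, and assume (H1) and (H2). Then \eqref{eq:BFD} has an admissible solution with $[f]\leq C(\Phi_g+d^2)$, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Gaussian upper bound]\label{thm:upper}
Let $0\leq\gamma<1/2$, and assume (H1)--(H3). Then every admissible solution satisfies
\begin{equation}\label{eq:upper}
f(x,v)\leq C_1e^{-a|v|^2}\quad\text{for a.e. }(x,v)\in\Omega\times\R^3.
\end{equation}
The constants $C_1,a>0$ depend only on $\gamma$, $C_B$, $d$, $A$, $a_0$, and an upper bound for $[f]$. More generally, \eqref{eq:upper} holds for every measurable $f$ such that
\begin{equation}\label{eq:sub}
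0\leq f\leq1,\qquad[f]<\infty,\qquad f\leq G+C_B\,\cS Q^+(f)\quad\text{a.e.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:further}
Let $0\leq\gamma<1/2$, assume (H1)--(H3), and let $f$ be an admissible solution.

\noindent\textbf{(1)} (Gaussian lower bound) If (H4) holds, then there is $c>0$ such that
\begin{equation*}
ce^{-a_1|v|^2}\leq f(x,v)\leq1-c\quad\text{for a.e. }(x,v)\in\Omega\times\R^3.
\end{equation*}

\noindent\textbf{(2)} (Continuity) If $\Omega$ is convex and $g$ is continuous on $\Gamma_-$, then $f$ has a representative such that $f$ and $Q_{FD}(f)$ are continuous on $\Omega\times(\R^3\setminus\{0\})$. It solves \eqref{eq:BFD} in the classical sense along every characteristic with $v\neq0$.
\end{theorem}

\begin{proposition}[Sharpness for subsolutions]\label{prop:sharp}
Let $1/2\leq\gamma<2$, let $C_B>0$, and let $\Omega$ be the unit ball. Then there are a Gaussian $G$ and a function $f$ which satisfies \eqref{eq:sub} and has unbounded density.
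\end{proposition}

\begin{remark}
The exponent $1/2$ has a scaling explanation. A gas that occupies a fixed fraction of the states with $|v|\leq R$ has pressure of order $R^5$ and mean free path of order $R^{-2-\gamma}$. The momentum flux through a sphere of that radius is of order $R^{1-2\gamma}$. If $\gamma<1/2$, a finite momentum flux is therefore incompatible with frequent collisions among very fast particles.
\end{remark}

\begin{remark}
For $1/2\leq\gamma<2$, and in particular for hard spheres, we prove existence only. The function in Proposition \ref{prop:sharp} is not a solution, and we do not know whether \eqref{eq:upper} holds for solutions in this range. We make no claim of uniqueness.
\end{remark}

\begin{remark}
Theorem \ref{thm:upper} gives a criterion for the classical equation as well. Let $F\geq0$ be a bounded mild solution of the stationary classical Boltzmann equation with $\gamma<1/2$, Gaussian-bounded data, and $[F]<\infty$. Then $F/\|F\|_{L^\infty}$ satisfies \eqref{eq:sub} with other constants, so $F$ has a Gaussian upper bound.
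\end{remark}

Section \ref{sec:prelim} collects estimates for the collision operator, and Section \ref{sec:existence} contains the Morrey estimate and the proof of Theorem \ref{thm:existence}. The main new step is in Section \ref{sec:L1}. There we count the collisions in each dyadic range of speeds, with a weight that is singular at zero relative velocity. We show that the count at speed $R$ is bounded by $R^{-\epsilon}$ times a weighted count of the preceding collisions. This inequality is linear, so it can be iterated without any smallness, and it yields all $L^1$ moments. Section \ref{sec:Linfty} turns these moments into the Gaussian upper bound. Theorem \ref{thm:further} is proved in Section \ref{sec:further}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}.

\subsection{Notation}
\begin{itemize}
\item $\cB_r(x_0)$ is the open ball in $\R^3$ with center $x_0$ and radius $r$, and $\cB_r=\cB_r(0)$.
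\item Functions of $x\in\Omega$ are taken to be Borel and are extended by zero to $\R^3$.
\item The letters $C$ and $c$ denote positive constants that may change from line to line. Subscripts indicate additional dependences.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

\subsection{The Carleman representation}
The four velocities of a collision are the vertices of a rectangle. Setting $\xi=v'-v$ and $\eta=v'_*-v$, we have $\xi\cdot\eta=0$ and
\begin{equation*}
v_*=v+\xi+\eta,\qquad|v-v_*|^2=|v'-v'_*|^2=|\xi|^2+|\eta|^2.
\end{equation*}
For fixed $v$, the Carleman representation \cite{Car57} is the identity of measures
\begin{equation}\label{eq:Carleman}
d\sigma dv_*=\frac{4\,\delta(\xi\cdot\eta)}{(|\xi|^2+|\eta|^2)^{1/2}}\,d\xi d\eta.
\end{equation}
It is symmetric in $\xi$ and $\eta$. For fixed $\xi$, the measure $\delta(\xi\cdot\eta)d\eta$ is $|\xi|^{-1}$ times the area measure on the plane $\xi^\perp$. We also use the standard weak form
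\begin{equation}\label{eq:weak}
\int_{\R^3}Q^+(h)\psi\,dv=\int_{\R^6}hh_*\jb{v-v_*}^\gamma\int_{\Sp}\psi(v')\,d\sigma\,dvdv_*\qquad(\psi\geq0).
\end{equation}

\subsection{Estimates under the Pauli bound}
\begin{lemma}\label{lem:Pauli}
Let $0\leq h\leq1$, $0\leq k<l$, and $0<\tau<3$. Then
\begin{equation*}
m_k(h)\leq C_k\,m_l(h)^{\frac{k+3}{l+3}},\qquad\int_{\R^3}\frac{h(w)}{|v-w|^\tau}\,dw\leq C_\tau\,m_0(h)^{1-\frac\tau3}.
\end{equation*}
\end{lemma}
\begin{proof}
The first bound is clear if $m_l\leq1$. Otherwise, use $m_k\leq C_kR^{k+3}+R^{k-l}m_l$ with $R^{l+3}=m_l$. The integral in the second bound is at most $C_\tau R^{3-\tau}+R^{-\tau}m_0$, and we take $R^3=m_0$.
\end{proof}

The three estimates in the next lemma are of known types. The first is the way in which $h\leq1$ is used to bound the gain term in \cite{Lu01} and \cite[Lemma 3.2]{AP25}. The second comes from an $L^2\times L^2\to L^\infty$ inequality as in \cite{ACG10}. The third follows the argument of \cite{Car57,Ark83}.

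\begin{lemma}\label{lem:gain}
Let $0\leq\gamma<2$, $0\leq h\leq1$, and $k,L\geq0$. For every $v\in\R^3$,
\begin{align}
\int_{\R^3\times\Sp}\jb{v-v_*}^\gamma h'h'_*\one_{\{|v-v_*|\geq L\}}\,d\sigma dv_*&\leq C\int_{|v-w|\geq L/\sqrt2}\jb{v-w}^\gamma h(w)\,dw,\label{eq:gain1}\\
Q^+(h)(v)&\leq C\jb{v}^{-k}m_{2k+2\gamma}(h),\label{eq:gain2}\\
Q^+(\jb{\cdot}^{-6})(v)&\leq C\jb{v}^{\gamma-6}.\label{eq:gain3}
\end{align}
\end{lemma}
\begin{proof}
We use \eqref{eq:Carleman} in each case.

For \eqref{eq:gain1}, symmetry allows us to integrate over $|\eta|\leq|\xi|$ only. There $|v-v_*|\leq\sqrt2|\xi|$. After bounding $h(v+\eta)$ by $1$, we are left with an $\eta$-integral that is at most $4|\xi|^{-2}\cdot\pi|\xi|^2=4\pi$.

For \eqref{eq:gain2}, put $H=\jb{\cdot}^{k+\gamma}h$. Since $\jb{v}\leq\jb{v'}\jb{v'_*}$ and $\jb{v-v_*}\leq\sqrt2\jb{v'}\jb{v'_*}$, we have
\begin{equation*}
\jb{v}^k\jb{v-v_*}^\gamma h'h'_*\leq2H'H'_*\leq\Big(\frac{|\xi|}{|\eta|}\Big)^{3/2}H(v+\xi)^2+\Big(\frac{|\eta|}{|\xi|}\Big)^{3/2}H(v+\eta)^2.
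\end{equation*}
The two terms have the same integral, and
\begin{equation*}
\frac1{|\xi|}\int_{\xi^\perp}\Big(\frac{|\xi|}{|\eta|}\Big)^{3/2}\frac{d\eta}{(|\xi|^2+|\eta|^2)^{1/2}}=2\pi\int_0^\infty\frac{dt}{t^{1/2}(1+t^2)^{1/2}}<\infty.
\end{equation*}
Thus $\jb{v}^kQ^+(h)\leq C\int H^2$, and we conclude with $h^2\leq h$.

For \eqref{eq:gain3}, we may integrate over $|v'_*|\geq|v'|$ only. There $\jb{v}\leq\sqrt2\jb{v'_*}$ and $\jb{v-v_*}\leq2\jb{v'_*}$, so
\begin{equation*}
\jb{v-v_*}^\gamma\jb{v'_*}^{-6}\leq C\big(\jb{v}^2+|v'_*|^2\big)^{\frac{\gamma-6}{2}}.
\end{equation*}
The integral of the right-hand side over any plane is at most $C\jb{v}^{\gamma-4}$. It remains to use $\int\jb{v+\xi}^{-6}|\xi|^{-2}\,d\xi\leq C\jb{v}^{-2}$.
\end{proof}

As in \cite[Section 3]{AP25}, we write $Q_{FD}(h)=(1-h)\alpha(h)-h\beta(h)$, where
\begin{equation*}
\alpha(h)\coloneqq\int Bh'h'_*(1-h_*)\,d\sigma dv_*,\qquad\beta(h)\coloneqq\int Bh_*(1-h')(1-h'_*)\,d\sigma dv_*.
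\end{equation*}
For $0\leq h\leq1$, Lemma \ref{lem:Pauli} and \eqref{eq:gain1} with $L=0$ give
\begin{equation}\label{eq:Qbound}
|Q_{FD}(h)|\leq\alpha(h)+\beta(h)\leq C\jb{v}^\gamma m_\gamma(h)\leq C\jb{v}^\gamma m_2(h)^{\frac{3+\gamma}{5}}.
\end{equation}
Also $Q_{FD}(h)\leq C_BQ^+(h)$. Hence, under (H3), every admissible solution satisfies \eqref{eq:sub}.

\subsection{The transport operator}
Since $t_b\leq d/|v|$, a translation in $x$ shows that, for $h,\psi\geq0$,
\begin{equation}\label{eq:dual}
\int_{\Omega\times\R^3}\psi\,\cS h\,dxdv\leq\int_{\Omega\times\R^3}h(x,v)\int_0^{d/|v|}\psi(x+sv,v)\,ds\,dxdv.
\end{equation}
In particular, $\cS$ is bounded on $L^1(\Omega\times\{R^{-1}<|v|<R\})$ for each $R>1$.

\begin{lemma}[Velocity averaging, \cite{GLPS88}]\label{lem:averaging}
Let $1<q<\infty$. If $f_n$ and $v\cdot\nabla_xf_n$ are bounded in $L^q_{loc}(\Omega\times\R^3)$, then for each $\varphi\in C_c(\R^3)$ the sequence $\int f_n\varphi\,dv$ is relatively compact in $L^q_{loc}(\Omega)$.
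\end{lemma}

\section{Morrey estimate and existence}\label{sec:existence}
Our a priori estimate comes from testing the balance of momentum with a bounded radial vector field. Such multipliers of Morawetz type were used for transport equations by Lions-Perthame \cite{LP92}, and for Morrey estimates by Perthame-Vega \cite{PV99}.

\begin{lemma}\label{lem:Morrey}
Let $0\leq f\leq1$ and $m_2\in L^1(\Omega)$. Suppose that
\begin{equation}\label{eq:momentum}
\Big|\int_{\Omega\times\R^3}f\;v\cdot\nabla_x\big(b(x)\cdot v\big)\,dxdv\Big|\leq\Phi\|b\|_{L^\infty}
\end{equation}
for every bounded $b\in C^1(\R^3;\R^3)$. Then $[f]\leq C(\Phi+d^2)$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $y=x-x_0$ and $b=y/(r^2+|y|^2)^{1/2}$. Then $|b|\leq1$ and
\begin{equation*}
v\cdot\nabla_x(b\cdot v)=\frac{(r^2+|y|^2)|v|^2-(y\cdot v)^2}{(r^2+|y|^2)^{3/2}}\geq\frac{|v|^2}{2^{3/2}r}\one_{\{|y|<r\}}.
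\end{equation*}
So $\int_{\Omega\cap\cB_r(x_0)}\int|v|^2f\leq2^{3/2}\Phi r$. Finally, $\jb{v}^2f\leq2|v|^2f+\one_{\{|v|\leq1\}}$ and $|\Omega\cap\cB_r(x_0)|\leq Cd^2r$.
\end{proof}

Let $Q_N$, $\alpha_N$, and $\beta_N$ be the operators obtained by replacing $B$ with $B\one_{\{|v|^2+|v_*|^2\leq N^2\}}$. The cutoff is invariant under collisions, so $Q_N$ conserves mass, momentum, and energy. The weak continuity of the Fermi-Dirac collision operator is due to Lions \cite{Lio94} and Lu \cite{Lu06}. We give a short proof of the version that we need.

\begin{lemma}\label{lem:weak}
Let $0\leq f_n\leq1$ and $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty(\Omega\times\R^3)$. Suppose that $v\cdot\nabla_xf_n$ is bounded in $L^q_{loc}(\Omega\times\R^3)$ for some $1<q<\infty$. Then, for every $N$, $Q_N(f_n)\rightharpoonup Q_N(f)$ weakly-$*$ in $L^\infty(\Omega\times\R^3)$.
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. By Lemma \ref{lem:averaging}, applied to a countable family of functions $\varphi$ that is dense in $L^1(\R^3)$, we may assume that $f_n(x,\cdot)\rightharpoonup f(x,\cdot)$ weakly-$*$ for a.e. $x$. By dominated convergence, we may work at one such $x$.

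The quartic terms in the collision integrand cancel, and the integrand equals
\begin{equation*}
f'f'_*(1-f-f_*)-ff_*(1-f'-f'_*).
\end{equation*}
Each monomial involves at most three vertices of the rectangle. By \eqref{eq:Carleman}, the measure $d\sigma dv_*dv$ is invariant under $(v,\xi,\eta)\mapsto(v+\xi,-\xi,\eta)$ and $(v,\xi,\eta)\mapsto(v,\eta,\xi)$. We can therefore relabel the three vertices as $v$, $v+\xi$, and $v+\eta$. After testing against a bounded function, we have to pass to the limit in
\begin{equation*}
\int_{\R^3}h^0_n(v)I_n(v)\,dv,\qquad I_n(v)=\int_{\R^6}K(v,\xi,\eta)h^1_n(v+\xi)h^2_n(v+\eta)\,\delta(\xi\cdot\eta)\,d\xi d\eta.
\end{equation*}
Here each $h^i_n$ is either $f_n(x,\cdot)$ or $1$. The function $K$ has bounded support, and $K(v,\cdot,\cdot)$ is bounded in $L^1(\delta(\xi\cdot\eta)d\xi d\eta)$ uniformly in $v$. It is enough to show that $I_n(v)$ converges to the expected limit for each $v$, since then $I_n$ converges strongly in $L^1$.

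By density, we may take $K(v,\xi,\eta)=\varphi_1(\xi)\varphi_2(\eta)$ with $\varphi_i\in C_c(\R^3)$. In polar coordinates,
\begin{equation*}
I_n(v)=\int_{\Sp\times\Sp}\delta(\omega\cdot\omega')U^1_n(\omega)U^2_n(\omega')\,d\omega d\omega',\qquad U^i_n(\omega)=\int_0^\infty\varphi_i(r\omega)h^i_n(v+r\omega)\,r\,dr.
\end{equation*}
The functions $U^i_n$ converge weakly in $L^2(\Sp)$. The operator with kernel $\delta(\omega\cdot\omega')$ is the Funk transform. It multiplies the spherical harmonics of degree $\ell$ by $2\pi P_\ell(0)$, where $P_\ell$ is the Legendre polynomial. Since $P_\ell(0)\to0$, it is compact on $L^2(\Sp)$, and the convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{Step 1. The truncated problem.} Fix $N$, put $g_N=g\one_{\{|v|\leq N\}}$, and choose $\lambda>0$ such that $\alpha_N(h)+\beta_N(h)\leq\lambda$ whenever $0\leq h\leq1$. Then
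\begin{equation}\label{eq:lambda}
0\leq\lambda h+Q_N(h)=\big(\lambda-\alpha_N(h)-\beta_N(h)\big)h+\alpha_N(h)\leq\lambda.
\end{equation}
Let $\mathcal{K}$ be the set of $h\in L^2(\Omega\times\R^3)$ such that $0\leq h\leq\one_{\{|v|\leq N\}}$ and $|v\cdot\nabla_xh|\leq\lambda$ in the sense of distributions. It is convex and weakly compact, and its weak topology is metrizable. For $h\in\mathcal{K}$, define
\begin{equation*}
\mathcal{T}h(x,v)=e^{-\lambda t_b}g_N(x_b,v)+\int_0^{t_b}e^{-\lambda s}\big(\lambda h+Q_N(h)\big)(x-sv,v)\,ds.
\end{equation*}
We have $v\cdot\nabla_x\mathcal{T}h=\lambda h+Q_N(h)-\lambda\mathcal{T}h$, so \eqref{eq:lambda} gives $\mathcal{T}\mathcal{K}\subset\mathcal{K}$. The integral operator in the definition of $\mathcal{T}$ is bounded on $L^2$. Hence $\mathcal{T}$ is weakly continuous on $\mathcal{K}$ by Lemma \ref{lem:weak}. The Schauder-Tychonoff theorem provides a fixed point $f_N$. Solving the linear differential equation along characteristics, we find
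\begin{equation}\label{eq:fN}
f_N=g_N(x_b,v)+\cS Q_N(f_N).
\end{equation}

\emph{Step 2. The uniform estimate.} The functions $f_N$ and $Q_N(f_N)$ are bounded and vanish for $|v|>N$. For $\psi\in C^1(\R^6)$, Green's formula reads
\begin{equation*}
\int_{\Gamma_+}\psi f_N|v\cdot n|-\int_{\Gamma_-}\psi g_N|v\cdot n|=\int_{\Omega\times\R^3}\big(f_N\,v\cdot\nabla_x\psi+\psi Q_N(f_N)\big),
\end{equation*}
and the outgoing trace is nonnegative. The choice $\psi=\jb{v}^2$ gives $\int_{\Gamma_+}\jb{v}^2f_N|v\cdot n|\leq\Phi_g$. Since $2|v|\leq\jb{v}^2$, the choice $\psi=b(x)\cdot v$ then gives \eqref{eq:momentum} with $\Phi=\Phi_g$. By Lemma \ref{lem:Morrey}, $[f_N]\leq C(\Phi_g+d^2)$. In particular, $m_2(f_N)$ is bounded in $L^1(\Omega)$.

\emph{Step 3. The limit.} Along a subsequence, $f_N\rightharpoonup f$ weakly-$*$. The limit satisfies $0\leq f\leq1$ and the same Morrey bound. The estimate \eqref{eq:Qbound} holds for $Q_N$ uniformly in $N$. So $v\cdot\nabla_xf_N$ is bounded in $L^{5/(3+\gamma)}(\Omega\times\cB_R)$ for every $R$, and Lemma \ref{lem:weak} gives $Q_M(f_N)\rightharpoonup Q_M(f)$ for each fixed $M$.

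Let $|v|\leq R$ and $N\geq M\geq4R$. If $|v|^2+|v_*|^2>M^2$, then $|v-v_*|\geq M/2$. Therefore \eqref{eq:gain1} yields
\begin{equation*}
|Q_N(f_N)-Q_M(f_N)|\leq C\int_{|v-w|\geq M/3}\jb{v-w}^\gamma f_N(x,w)\,dw\leq C_RM^{\gamma-2}m_2(f_N).
\end{equation*}
The analogous bound holds for $Q_{FD}(f)-Q_M(f)$. Since $\gamma<2$, it follows that $Q_N(f_N)\rightharpoonup Q_{FD}(f)$ weakly in $L^1(\Omega\times\cB_R)$. We can now pass to the limit in \eqref{eq:fN} on $\{R^{-1}<|v|<R\}$, for every $R>1$.
\end{proof}

\section{Creation of \texorpdfstring{$L^1$}{L1} polynomial moments}\label{sec:L1}
In this section and the next, $0\leq\gamma<1/2$ and $f$ satisfies \eqref{eq:sub}. Constants may depend on the quantities listed in Theorem \ref{thm:upper}. We fix $\tau$ with
\begin{equation*}
\frac{4+2\gamma}{5}<\tau<1,
\end{equation*}
which is possible exactly because $\gamma<1/2$. We then set
\begin{equation}\label{eq:exponents}
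p\coloneqq\frac2\tau>2,\qquad\kappa\coloneqq1-\frac1p=1-\frac\tau2,\qquad\epsilon\coloneqq\frac{5\tau}{2}-2-\gamma>0.
\end{equation}

The first lemma controls the integral of a function along the flight that follows a collision. A Morrey bound says nothing about a single line. However, the lines issuing from one collision fill a three-dimensional region, and this is enough.

\begin{lemma}\label{lem:flight}
Let $x\in\R^3$, and let $\Psi\geq0$ be a Borel function with $\int_{\cB_r(x)}\Psi^p\leq\Lambda^pr$ for all $r>0$. Let $v\neq v_*$ and $K=\max\{|v|,|v_*|\}$. Then, for all $R,T>0$,
\begin{equation*}
\int_{\Sp}\one_{\{|v'|<2R\}}\int_0^T\Psi(x+sv')\,ds\,d\sigma\leq C_\tau\,\frac{\Lambda T^{1-\tau}}{|v-v_*|^\tau}\Big(\frac RK\Big)^\kappa.
\end{equation*}
\end{lemma}
\begin{proof}
Write $u=|v-v_*|$, $V=(v+v_*)/2$, and $E=\{\sigma:|v'|<2R\}$. We may assume that $E$ is not empty. Note that $\sigma\cdot v'=\sigma\cdot V+u/2$ and $K\leq|V|+u/2$.

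Consider the map $(s,\sigma)\mapsto y=sv'=s(V+u\sigma/2)$ from $(0,\infty)\times\Sp$ to $\R^3$. Its Jacobian is $(su/2)^2|\sigma\cdot v'|$. A point $y\neq0$ has at most two preimages. Indeed, $s$ determines $\sigma$, and $s$ is a root of $|y-sV|^2-s^2u^2/4$, which is a nonzero polynomial of degree at most two. For $S>0$, the area formula gives
\begin{equation}\label{eq:area}
\int_S^{2S}\int_E\Psi(x+sv')^p\,|\sigma\cdot v'|\,d\sigma ds\leq\frac{8}{S^2u^2}\int_{\cB_{4SR}(x)}\Psi^p\leq\frac{32\Lambda^pR}{Su^2}.
\end{equation}

Let $q=1/(p-1)<1$. We claim that
\begin{equation}\label{eq:fold}
\int_E|\sigma\cdot v'|^{-q}\,d\sigma\leq C_\tau\frac{R^{1-q}}{K}.
\end{equation}
Suppose first that $|V|\leq u/4$. Then $\sigma\cdot v'\geq u/4\geq K/3$ for all $\sigma$. The integral is at most $CK^{-q}$, and $K\leq6R$ because $E$ is not empty. This gives \eqref{eq:fold}. Suppose next that $|V|>u/4$, so that $K\leq3|V|$. The image of $d\sigma$ under $\sigma\mapsto\sigma\cdot v'$ has density at most $2\pi/|V|$, and $|\sigma\cdot v'|<2R$ on $E$. The integral is then at most $2\pi|V|^{-1}\int_{-2R}^{2R}|t|^{-q}\,dt$, which gives \eqref{eq:fold} again.

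By H\"older's inequality, \eqref{eq:area}, and \eqref{eq:fold},
\begin{equation*}
\int_S^{2S}\int_E\Psi(x+sv')\,d\sigma ds\leq C_\tau\Big(\frac{\Lambda^pR}{Su^2}\Big)^{1/p}\Big(\frac{SR^{1-q}}{K}\Big)^{\kappa}=C_\tau\frac{\Lambda S^{1-\tau}}{u^\tau}\Big(\frac RK\Big)^\kappa,
\end{equation*}
where we used $q\kappa=1/p$. Since $\tau<1$, we can sum over $S=2^{-i}T$, $i\geq1$.
\end{proof}

The factor $|v-v_*|^{-\tau}$ reflects the fact that a collision with small relative velocity produces a narrow beam. We build this factor into the quantity to be estimated. Let
\begin{equation*}
W(z)\coloneqq\jb{z}^\gamma|z|^{-\tau},\qquad A_0\coloneqq\cB_2,\qquad A_j\coloneqq\{2^j\leq|v|<2^{j+1}\}\quad(j\geq1),
\end{equation*}
and define the weighted collision counts
\begin{equation*}
N_j\coloneqq\int_\Omega\int_{A_j}f(x,v)\int_{|v_*|\leq|v|}f(x,v_*)W(v-v_*)\,dv_*\,dv\,dx.
\end{equation*}
For $j\geq1$ and $R=2^j$, we also define
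\begin{equation*}
z_j(x)\coloneqq\min\{1,R^{-5}m_2(x)\},\qquad\Psi_j(x)\coloneqq R^{3+\gamma-\tau}z_j(x)^{3/5}.
\end{equation*}

\begin{lemma}\label{lem:partner}
For $j\geq1$ and $v\in A_j$,
\begin{equation}\label{eq:partner}
\int_{|v_*|\leq|v|}f(x,v_*)W(v-v_*)\,dv_*\leq C\Psi_j(x).
\end{equation}
Moreover, $N_j\leq C2^{(1+\gamma-\tau)j}$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Let $R=2^j$. On $\{|v_*|\leq R/2\}$ we have $W(v-v_*)\leq CR^{\gamma-\tau}$. By $f\leq1$ and Lemma \ref{lem:Pauli}, the mass of $f$ on this set is at most $C\min\{R^3,m_2^{3/5}\}=CR^3z_j^{3/5}$.

On $\{R/2<|v_*|<2R\}$ the mass of $f$ is at most $C\min\{R^3,R^{-2}m_2\}=CR^3z_j$. By the second bound in Lemma \ref{lem:Pauli}, this set contributes at most $CR^\gamma(R^3z_j)^{1-\tau/3}$. Since $z_j\leq1$ and $1-\tau/3>3/5$, we obtain \eqref{eq:partner}.

For $j\geq1$, the bound on $N_j$ follows from $\Psi_j\leq R^{3+\gamma-\tau}$ and $\int_\Omega\int_{A_j}f\leq R^{-2}d\,[f]$. For $j=0$, it follows from $f\leq1$.
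\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:recursion}
For every $j\geq1$,
\begin{equation}\label{eq:recursion}
N_j\leq C2^{7j}e^{-a_04^j}+C2^{-\epsilon j}\sum_{i\geq j-1}2^{-\kappa(i-j)}N_i.
\end{equation}
\end{proposition}
\begin{proof}
Let $R=2^j$. By \eqref{eq:partner} and \eqref{eq:sub},
\begin{equation*}
N_j\leq C\int_\Omega\int_{A_j}\Psi_jG\,dvdx+C\int_\Omega\int_{A_j}\Psi_j\,\cS Q^+(f)\,dvdx.
\end{equation*}
The first term is at most $CR^7e^{-a_0R^2}$. By \eqref{eq:dual} and \eqref{eq:weak}, the second is at most
\begin{equation}\label{eq:second}
C\int_\Omega\int_{\R^6}ff_*\jb{v-v_*}^\gamma\bigg(\int_{\Sp}\one_{A_j}(v')\int_0^{d/R}\Psi_j(x+sv')\,ds\,d\sigma\bigg)dvdv_*\,dx.
\end{equation}
Since $3p/5>1$, we have $\Psi_j^p\leq R^{p(3+\gamma-\tau)}z_j\leq R^{p(3+\gamma-\tau)-5}m_2$. Hence Lemma \ref{lem:flight} applies at every $x$, with
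\begin{equation*}
\Lambda=[f]^{1/p}R^{3+\gamma-\tau-5\tau/2},\qquad T=\frac dR.
\end{equation*}
By \eqref{eq:exponents}, $\Lambda T^{1-\tau}\leq CR^{2+\gamma-5\tau/2}=CR^{-\epsilon}$.

Conservation of energy gives $|v'|\leq\sqrt2K$, where $K=\max\{|v|,|v_*|\}$. So the inner integral in \eqref{eq:second} vanishes unless $K\geq R/\sqrt2$. It follows that \eqref{eq:second} is at most
\begin{equation*}
CR^{-\epsilon}\int_\Omega\int_{\R^6}ff_*W(v-v_*)\Big(\frac RK\Big)^\kappa\one_{\{K\geq R/\sqrt2\}}\,dvdv_*\,dx.
\end{equation*}
By symmetry, we may restrict the integral to $|v_*|\leq|v|=K$. Then $v\in A_i$ for some $i\geq j-1$, and $R/K\leq2^{j-i}$. This proves \eqref{eq:recursion}.
\end{proof}

\begin{theorem}\label{thm:L1}
For every $k\geq0$, we have $\int_\Omega m_k(x)\,dx\leq C_k$.
\end{theorem}
\begin{proof}
Suppose that $N_i\leq C2^{\ell i}$ for all $i$, with some real number $\ell<\kappa$. Then the sum in \eqref{eq:recursion} is at most $C_\ell2^{\ell j}$, and therefore $N_j\leq C_\ell2^{(\ell-\epsilon)j}$ for all $j$. By Lemma \ref{lem:partner}, we may start with $\ell=1+\gamma-\tau$. This number is less than $\kappa$ because $\tau>(4+2\gamma)/5>2\gamma$. After finitely many steps, we obtain $N_j\leq C_k2^{-kj}$ for any given $k$.

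We now repeat the beginning of the proof of Proposition \ref{prop:recursion}, with $1$ in place of $\Psi_j$. For $j\geq1$, this gives
\begin{align*}
\int_\Omega\int_{A_j}f\,dvdx&\leq C2^{3j}e^{-a_04^j}+C\int_\Omega\int_{\R^6}ff_*\jb{v-v_*}^\gamma\one_{\{K\geq2^j/\sqrt2\}}\,dvdv_*\,dx\\
&\leq C2^{3j}e^{-a_04^j}+C\sum_{i\geq j-1}2^{\tau i}N_i.
\end{align*}
The right-hand side decays faster than any power of $2^{-j}$. On $A_0$ we use $f\leq1$.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} polynomial and Gaussian upper bounds}\label{sec:Linfty}
Under the Pauli bound, velocity moments can be exchanged for integrability in $x$. This leads to pointwise estimates.

\begin{proposition}\label{prop:poly}
For every $k\geq0$, we have $\|m_k\|_{L^\infty(\Omega)}\leq C_k$ and $f\leq C_k\jb{v}^{-k}$ a.e.
\end{proposition}
\begin{proof}
Lemma \ref{lem:Pauli} gives $m_l^4\leq C_lm_{4l+9}$. So Theorem \ref{thm:L1} implies $\|m_l\|_{L^4(\Omega)}\leq C_l$ for all $l$. Let $l=2k+6+2\gamma$, $|v|\geq1$, and $\omega=v/|v|$. We use \eqref{eq:sub} and \eqref{eq:gain2}, with $k+3$ in place of $k$, to get
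\begin{equation}\label{eq:line}
f(x,v)\leq G(v)+\frac{C}{\jb{v}^{k+3}|v|}\int_0^dm_l(x-r\omega)\,dr\quad\text{a.e.}
\end{equation}
We multiply by $\jb{v}^k$ and integrate over $|v|\geq1$ in polar coordinates. On $|v|\leq1$ we use $f\leq1$. For a.e. $x$, the result is
\begin{equation*}
m_k(x)\leq C_k+C\int_{\cB_d(x)}\frac{m_l(y)}{|x-y|^2}\,dy\leq C_k+C\|m_l\|_{L^4(\Omega)},
\end{equation*}
because $|y|^{-2}\in L^{4/3}(\cB_d)$. This proves the first claim for all $k$. Inserting it in \eqref{eq:line} proves the second.
\end{proof}

To reach a Gaussian weight, we use bounded approximations of the weight and a continuity argument in the truncation parameter. The same device is used in \cite{EHL11} to prove exponential decay of dispersion managed solitons. Here the small factor is $|v|^{\gamma-1}$, which comes from the short time that a fast particle spends in $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
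By Proposition \ref{prop:poly}, there is $D\geq1$ such that
\begin{equation*}
\jb{v}^6f\leq D\quad\text{a.e.},\qquad\jb{v}^6e^{a_0|v|^2/2}G\leq D.
\end{equation*}
Let $0<a\leq a_0/2$ be a constant to be chosen. For $L\geq0$, we set
\begin{equation*}
w_L(v)\coloneqq\exp\big(\min\{a|v|^2,L\}\big),\qquad X(L)\coloneqq\esssup_{x,v}\,w_L(v)\jb{v}^6f(x,v).
\end{equation*}
We have $X(0)\leq D$ and $X(L)\leq X(L')\leq e^{L'-L}X(L)$ for $L\leq L'$. Thus $X$ is finite and continuous.

Since $|v|^2\leq|v'|^2+|v'_*|^2$, we have $w_L(v)\leq w_L(v')w_L(v'_*)$. By \eqref{eq:gain3},
\begin{equation*}
w_LQ^+(f)\leq X(L)^2\,Q^+(\jb{\cdot}^{-6})\leq CX(L)^2\jb{v}^{\gamma-6}.
\end{equation*}
Let $R_0\geq1$. From \eqref{eq:sub} and $t_b\leq d/|v|$, we get
\begin{equation*}
w_L\jb{v}^6f\leq\begin{cases}D+C_*R_0^{\gamma-1}X(L)^2&\text{if }|v|\geq R_0,\\ e^{aR_0^2}D&\text{if }|v|\leq R_0,\end{cases}
\end{equation*}
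where $C_*$ does not depend on $a$, $L$, or $R_0$. We first choose $R_0$ with $9C_*DR_0^{\gamma-1}\leq1$, and then $a$ with $e^{aR_0^2}\leq2$. With these choices, $X(L)\leq3D$ implies $X(L)\leq2D$. By continuity, $X(L)\leq2D$ for all $L$. Letting $L\to\infty$, we obtain \eqref{eq:upper} with $C_1=2D$.
\end{proof}

\section{Gaussian lower bound and continuity}\label{sec:further}
Let $f$ be as in Theorem \ref{thm:further}. We write $\alpha=\alpha(f)$, $\beta=\beta(f)$, and $\nu=\alpha+\beta$. By \eqref{eq:upper} and \eqref{eq:Qbound}, $\nu\leq C\jb{v}^\gamma$. Along characteristics, the equation reads $v\cdot\nabla_xf+\nu f=\alpha$, or equivalently $v\cdot\nabla_x(1-f)+\nu(1-f)=\beta$. Put $E(s)=\exp(-\int_0^s\nu(x-tv,v)\,dt)$. For a.e. $(x,v)$, we obtain the stationary analogues of the Duhamel formulas in \cite[Section 3]{AP25}:
\begin{align}
f(x,v)&=g(x_b,v)E(t_b)+\int_0^{t_b}\alpha(x-sv,v)E(s)\,ds,\label{eq:Duhamel1}\\
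1-f(x,v)&=\big(1-g(x_b,v)\big)E(t_b)+\int_0^{t_b}\beta(x-sv,v)E(s)\,ds.\label{eq:Duhamel2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:further}-(1)]
If $|v|\geq1$, then $E(t_b)\geq\exp(-Cd\jb{v}^\gamma/|v|)\geq c$. Both bounds follow from the first terms of \eqref{eq:Duhamel1} and \eqref{eq:Duhamel2}.

Let $|v|<1$. In \eqref{eq:Carleman}, we keep only the set $2\leq|\xi|,|\eta|\leq3$, whose measure is positive and independent of $v$. On this set, $2\leq|v-v_*|\leq5$, and the moduli of $v'$, $v'_*$, and $v_*$ lie in $[1,6]$. By (H4) and the first case, $\alpha\geq c$ and $\beta\geq c$. Hence the right-hand sides of \eqref{eq:Duhamel1} and \eqref{eq:Duhamel2} are at least
\begin{equation*}
ce^{-Ct_b}+c\int_0^{t_b}e^{-Cs}\,ds\geq c\min\{1,C^{-1}\}.\qedhere
\end{equation*}
\end{proof}

For the continuity, let $\mathcal{X}$ be the set of functions $h$ with $0\leq h\leq\min\{1,C_1e^{-a|v|^2}\}$. It is a closed subset of $L^1(\R^3)$.

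\begin{lemma}\label{lem:cont}
The maps $(h,v)\mapsto\alpha(h)(v)$ and $(h,v)\mapsto\beta(h)(v)$ are continuous on $\mathcal{X}\times\R^3$.
\end{lemma}
\begin{proof}
Let $(h_n,v_n)\to(h,v)$. By translation invariance, $\alpha(h_n)(v_n)=\alpha(h_n(v_n+\cdot))(0)$, and similarly for $\beta$. The translates converge in $L^1$ and have a common Gaussian majorant. Along a subsequence of any given subsequence, they converge a.e. By \eqref{eq:Carleman}, each of $v'$, $v'_*$, and $v_*$ avoids a given Lebesgue null set for a.e. $(v_*,\sigma)$. So the integrands converge a.e. When the first velocity is $0$, we have $|v'|^2+|v'_*|^2=|v_*|^2$, so both integrands are bounded by $C\jb{v_*}^\gamma e^{-c|v_*|^2}$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:further}-(2)]
Since $\Omega$ is convex, $t_b$ is continuous on $\Omega\times(\R^3\setminus\{0\})$ and $(x_b,v)\in\Gamma_-$. Hence $g(x_b,v)$ is continuous there as well.

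We first show that $x\mapsto f(x,\cdot)\in\mathcal{X}$ has a continuous representative. Fix $R>1$. By Lemma \ref{lem:cont}, $\alpha$ and $\nu$ are bounded measurable maps from $\Omega$ to $C(\overline{\cB_R})$. Let $\alpha_n,\nu_n\geq0$ be their mollifications in $x$. These are continuous in $(x,v)$ and uniformly bounded for $|v|\leq R$. Moreover,
\begin{equation*}
r_n(x)\coloneqq\sup_{|v|\leq R}\big(|\alpha-\alpha_n|+|\nu-\nu_n|\big)(x,v)\longrightarrow0\quad\text{in }L^4(\Omega).
\end{equation*}
Let $f_n$ be the right-hand side of \eqref{eq:Duhamel1} with $\alpha_n$ and $\nu_n$ in place of $\alpha$ and $\nu$. It is continuous on $\Omega\times\{R^{-1}\leq|v|\leq R\}$. On this set $t_b\leq dR$, so $|f-f_n|\leq C_R\int_0^{t_b}r_n(x-sv)\,ds$ a.e. Therefore, for a.e. $x$,
\begin{equation*}
\int_{R^{-1}\leq|v|\leq R}|f-f_n|(x,v)\,dv\leq C_R\int_\Omega\frac{r_n(y)}{|x-y|^2}\,dy\leq C_R\|r_n\|_{L^4(\Omega)}.
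\end{equation*}
By \eqref{eq:upper}, the mass of $f(x,\cdot)$ outside the annulus tends to $0$ as $R\to\infty$, uniformly in $x$. Thus $x\mapsto f(x,\cdot)$ is a limit in $L^\infty(\Omega;L^1(\R^3))$ of continuous maps, and it has a continuous representative.

For this representative, Lemma \ref{lem:cont} shows that $\alpha$ and $\nu$ are continuous on $\Omega\times\R^3$. They are also bounded for bounded $v$. We now define $f$ at every $(x,v)$ with $v\neq0$ by \eqref{eq:Duhamel1}. This function is continuous, it takes the boundary value $g$ along each characteristic, and its derivative along characteristics is $\alpha-\nu f$. It defines the same continuous map from $\Omega$ to $\mathcal{X}$, so $\alpha-\nu f=Q_{FD}(f)$ at every such point.
\end{proof}

\section{The threshold \texorpdfstring{$\gamma=1/2$}{gamma=1/2}}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
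We need a simple form of the spreading property of the gain term (see \cite{PW97}):
\begin{equation}\label{eq:spread}
Q^+(\one_{\cB_\rho})(v)\geq c\rho^{3+\gamma}\quad\text{for }|v|\leq1.1\rho.
\end{equation}
To prove it, we bound $\jb{v-v_*}$ from below by $|v-v_*|$ and scale to $\rho=1$. The resulting integral is lower semicontinuous in $v$ by Fatou's lemma. It is positive for $|v|<\sqrt2$, as one sees by taking $v_*$ near $0$ and $\sigma$ nearly orthogonal to $v$. So it has a positive minimum on $|v|\leq1.1$.

For $\Lambda\geq1$, we define
\begin{equation*}
\rho(x)\coloneqq\Lambda|x|^{-\frac1{2+\gamma}},\qquad f(x,v)\coloneqq\one_{\{|v|<\rho(x)\}},\qquad G(v)\coloneqq e^{4\Lambda^2-|v|^2}.
\end{equation*}
The density of $f$ is unbounded near $x=0$. Since $\gamma\geq1/2$, we have $m_2\leq C\rho^5\leq C\Lambda^5|x|^{-2}$ in $\Omega=\cB_1$. Hence $[f]<\infty$.

It remains to check the last inequality in \eqref{eq:sub}. If $|x|\geq1/2$, then $\rho(x)\leq2\Lambda$ and $f\leq G$. Let $0<|x|<1/2$ and $0<|v|<\rho(x)$. For $0\leq s\leq|x|/(10\rho(x))$, the point $y=x-sv$ lies in $\Omega$ and satisfies $|y|\leq1.1|x|$. Thus $1.1\rho(y)\geq\rho(x)>|v|$, and \eqref{eq:spread} gives
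\begin{equation*}
C_B\,\cS Q^+(f)(x,v)\geq cC_B\frac{|x|}{\rho(x)}\rho(x)^{3+\gamma}=cC_B\Lambda^{2+\gamma}.
\end{equation*}
The right-hand side is at least $1$ when $\Lambda$ is large.
\end{proof}

\end{document}
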